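\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kK}{\mathbb{K}}
\newcommand{\ox}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

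\title{Correspondences for a prescribed cycle in unbounded $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3pc}

\begin{abstract}
The lifting theorem of Mesland and Rennie writes a Kasparov product $x\ox_By$ as $S\ox1+1\ox_\nabla T$, for a representative $T$ of $y$ that is built to suit $x\in KK(A,B)$. We show that if $A$ or $B$ satisfies the universal coefficient theorem and $B$ is trivially graded, then every complete representative $T$ works for every $x$. The connection is the Grassmann connection of a direct sum of finite projections, it commutes with $A$, and the two summands have bounded anticommutator. Without the coefficient theorem this is false, even for a spectral triple and unital exact algebras. The operator $S$, on the other hand, can be prescribed for all separable algebras.
\end{abstract}

\tableofcontents
\parskip=5pt
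\parindent=0pt

\section*{Introduction}

This paper studies which of the two factors of a Kasparov product can be fixed in advance when the product is constructed in the unbounded picture.

The constructive approach, \cite{BMS,KL,LM,Mes,MR}, combines unbounded Kasparov modules $(\A,E_B,S)$ and $(\B,F_C,T)$ into the operator $S\ox1+1\ox_\nabla T$. It needs a connection $\nabla$ on $E$ which is compatible with $\A$, $S$ and $T$. The first module, together with such a connection, is called a \emph{correspondence} for $(\B,F_C,T)$. Extending the lifting constructions of \cite{BJ,Ku2}, the main theorem of Mesland and Rennie, \cite[Section 4.4]{MR}, states that for $x\in KK(A,B)$ and $y\in KK(B,C)$ there is \emph{some} representative $T$ of $y$ for which a correspondence representing $x$ exists.

That operator $T$ depends on $x$, and is made from a bounded cycle and an approximate unit. In applications, however, $T$ is given: it is a Dirac operator, say, and its metric and spectrum are what one wants to keep. Kaad, \cite{Kaad}, works with a given $T$, but assumes that $E$ is differentiable with a compact left action, and obtains a twisted cycle. The theorem of Lesch and Mesland, \cite{LM}, takes the connection as a hypothesis. One would like to know whether \emph{every} $T$ admits a correspondence in \emph{every} class $x$. We prove this for complete $T$ over algebras satisfying the universal coefficient theorem (UCT) of \cite{RS}, and disprove it in general. Completeness is the strong form of metric completeness from \cite{MR}, and is automatic when $B$ is unital.

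Section 1 fixes notation and records the product theorem that we use. In Section 2 we treat the first factor, for which no hypothesis on the algebras is needed. Theorem \ref{thm:first} says

\emph{Let $(\A,E_B,S)$ be an unbounded Kasparov module with $\A$ countably generated, and let $y\in KK(B,C)$. There are a complete representative $(\B,F_C,T)$ of $y$ and a connection $\nabla$ such that $[S\ox1,1\ox_\nabla T]$ is bounded and $S\ox1+1\ox_\nabla T$ represents the product.}

Here, as in \cite{LM}, the values of $\nabla$ are not required to be one-forms. In Section 3 we pass to the simplest Grassmann connections, those of direct sums of finite projections as in \cite{BMS}, and show how they give correspondences in the full sense of \cite{MR}. Section 4 contains our main result, Theorem \ref{thm:main}, which says

\emph{Let $B$ be trivially graded and suppose that $A$ or $B$ satisfies the UCT. For every complete unbounded Kasparov module $(\B,F_C,T)$, every $x\in KK(A,B)$ is represented by a correspondence $(\A,\E_\B,S,\nabla)$ for $(\B,F_C,T)$. One can take}
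\[
E=\bigoplus_jH_j\ox p_jB^{n_j},\qquad 1\ox_\nabla T=\bigoplus_j\gamma\ox p_jTp_j,
\]
\emph{where $A$ acts on the graded Hilbert spaces $H_j$, the $p_j\in M_{n_j}(\B^+)$ are projections, and $[S\ox1,1\ox_\nabla T]$ is bounded.}

So in this range the existential quantifier on $T$ becomes a universal one. The conclusion is also stronger. In \cite{MR} the operator $1\ox_\nabla T$ has bounded commutators with a dense subalgebra of $A$ and a relatively bounded anticommutator with $S$. Here it commutes with all of $A$ and the anticommutator is bounded. The proof uses Kasparov's Poincar\'e duality, \cite{Kas}, to put the whole dependence of $x$ on $B$ into a family of projections over an open manifold. The derivatives of these projections are unbounded, and we compensate by building $S$ from pieces that commute with them increasingly well.

Section 5 shows that the UCT hypothesis cannot be dropped. Theorem \ref{thm:counter} says

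\emph{There are unital exact $C^*$-algebras $A,B$, a class $x\in KK(A,B)$ and a spectral triple over $B$ for which no correspondence represents $x$.}

This holds for every choice of $\A$ and for the weakest notion of connection. It combines Skandalis' use of property (T), \cite{Sk}, with a growth estimate in the spirit of Connes, \cite{Co}. We do not decide the question for all nuclear algebras. By Theorem \ref{thm:main}, a counterexample with $A$ or $B$ nuclear would give a nuclear algebra that fails the UCT.

\section{Connection operators and the Kasparov product}

In this section we describe connections by the operators that they induce, and give sufficient conditions for the sum formula to represent the product.

\subsection{Conventions}

Our $C^*$-algebras $A,B,C$ are separable and $\mathbb Z_2$-graded, and $C^*$-modules are graded and countably generated. Commutators and tensor products are graded, and $\gamma$ denotes every grading. For an odd self-adjoint regular operator $t$ on $X$, we write $\Lip(t)$ for the $*$-algebra of those $a\in\End^*(X)$ that preserve $\Dom t$ and for which $[t,a]=ta-\gamma(a)t$ extends to an adjointable operator. A $*$-subalgebra of a $C^*$-algebra which is complete in a norm $\|a\|+\|[t,a]\|$ is stable under holomorphic functional calculus, as are its matrix algebras, \cite{BC}.

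An \emph{unbounded Kasparov module} $(\A,E_B,S)$ consists of a dense graded $*$-subalgebra $\A\subset A$, a representation of $A$ on $E$, and an odd self-adjoint regular $S$, such that $a\in\Lip(S)$ and $a(S\pm i)^{-1}\in\kK(E)$ for $a\in\A$. If $\A$ is countably generated, every class in $KK(A,B)$ has such a representative, \cite{BJ}; see also \cite[Section 1.2]{DM}.

If $p\in\Lip(S)$ is an even projection, then $S$ is a bounded perturbation of $pSp\oplus(1-p)S(1-p)$, so $pSp$ is self-adjoint and regular on $pE$. If moreover $pa=a$ for all $a\in A$, compression by $p$ does not change the class.

The second factor $(\B,F_C,T)$ of a product is always essential, meaning that $BF$ is dense in $F$. We take $\B$ to be closed in the norm $\|b\|+\|[T,b]\|$, and $\B^+=\B+\C1$.

\begin{defn}[cf. {\cite[Theorem 1.25]{MR}}]
The module $(\B,F_C,T)$ is \emph{complete} if the Banach algebra $\B$ has an approximate unit of commuting even positive contractions $b_n$ with $\|[T,b_n]\|\to0$.
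\end{defn}

For unital $B$ we can take $b_n=1$. Dirac operators on complete manifolds, with $\B$ the closure of the compactly supported smooth functions, give further examples.

\subsection{The product theorem}

For $e\in E$, let $|e\ra:F\to E\ox_BF$ be the map $f\mapsto e\ox f$, and let $\la e|$ be its adjoint. We often write $Y$ for $Y\ox1$ when $Y$ is an operator on $E$.

\begin{defn}\label{def:conn}
Let $t$ be an odd self-adjoint regular operator on $E\ox_BF$. Let $\E_t$ be the set of $e\in E$ such that $|e\ra\Dom T\subset\Dom t$ and
\[
\nabla(e):=t|e\ra-|\gamma e\ra T
\]
extends to an adjointable operator. We call $t$ a \emph{$T$-connection operator} if $\E_t$ is dense in $E$.
\end{defn}

In that case $\nabla(eb)=\nabla(e)b+|\gamma e\ra[T,b]$ and $t(e\ox f)=\gamma(e)\ox Tf+\nabla(e)f$, so we also write $t=1\ox_\nabla T$. If $Y\in\End^*(E)$ lies in $\Lip(t)$, then $Y\E_t\subset\E_t$ and
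\begin{equation}\label{eq:leib}
\nabla(Ye)=\gamma(Y)\nabla(e)+[t,Y]|e\ra .
\end{equation}
Taking adjoints in the definition shows that, for $e\in\E_t$,
\begin{equation}\label{eq:adj}
\la e|\Dom t\subset\Dom T,\qquad T\la e|=\la\gamma e|t-\nabla(\gamma e)^*\quad\text{on }\Dom t .
\end{equation}

The next result is a special case of the product theorems of \cite{KL,LM,MR}. We include the short proof for our form of the hypotheses. Bounded anticommutation is defined in the appendix.

\begin{thm}\label{thm:prod}
Let $(\A,E_B,S)$ and $(\B,F_C,T)$ be unbounded Kasparov modules. Let $t$ be a $T$-connection operator such that $\A\subset\Lip(t)$, and such that $S\ox1$ and $t$ anticommute boundedly. Then $(\A,E\ox_BF,S\ox1+t)$ is an unbounded Kasparov module representing the product.
\end{thm}

\begin{proof}
By Lemma \ref{lem:anti}, $D=S+t$ is self-adjoint and regular on the intersection of the domains. So $\A\subset\Lip(D)$, and $(S+i)(D\pm i)^{-1}$ and $(t+i)(D\pm i)^{-1}$ are adjointable. For $e\in\E_t$ with $\gamma e=\pm e$ and $b\in B$, the operator
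\[
(t-i)^{-1}|eb\ra=\big(|e\ra-(t-i)^{-1}\nabla(e)\big)(\pm T-i)^{-1}b
\]
is compact. Hence $k(t+i)^{-1}$, and with it $k(D\pm i)^{-1}$, is compact for $k\in\kK(E)$. Since $a(S+i)^{-1}\in\kK(E)$, the operator $a(D\pm i)^{-1}$ is the norm limit of $k_na(D\pm i)^{-1}$ for an approximate unit $(k_n)$ of $\kK(E)$. It is therefore compact.

By \cite[Theorem 13]{Ku1}, $D$ represents the product if three conditions hold. First, $D|e\ra-|\gamma e\ra T$ and its adjoint version must be bounded for $e$ in a dense subset of $AE$. This holds on the span of $\A(S+i)^{-1}\E_t\subset\E_t\cap\Dom S$. Second, $\Dom D\subset\Dom(S\ox1)$, which is clear. Third, $\la Sy,Dy\ra+\la Dy,Sy\ra$ must be bounded below by a multiple of $\la y,y\ra$. By Lemma \ref{lem:anti} it equals $2\la Sy,Sy\ra+\la y,[t,S]y\ra$.
\end{proof}

\section{Lifting with the first factor prescribed}

We construct $T$ and $t$ together, as the diagonal entries of one series of bounded operators. The use of quasicentral approximate units goes back to \cite{BJ}, and that of the linking algebra is taken from \cite{MR}.

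\begin{lemma}\label{lem:au}
Let $S$ be odd, self-adjoint and regular on $E$, and let $\Y\subset\End^*(E)$ be a countable set of homogeneous operators. Then $\kK(E)$ has an approximate unit of even positive contractions $w_n$, with range in $\Dom S$, such that $Sw_n\in\kK(E)$, $\|[S,w_n]\|\to0$ and $\|[w_n,Y]\|\to0$ for $Y\in\Y$.
\end{lemma}

\begin{proof}
Let $\alpha_r=\mathrm{Ad}\,e^{irS}$. By \cite[Lemma 1.4]{Kas} there is an approximate unit $(v_n)$, quasicentral for $\Y$, with $\|\alpha_r(v_n)-v_n\|\to0$ uniformly for $|r|\le1$. As $\gamma\alpha_r=\alpha_{-r}\gamma$, we may take $v_n$ even. Let $g$ be a smooth even probability density supported in $[-1,1]$, and put $v_n'=\int g(r)\alpha_r(v_n)\,dr$. Then $v_n'\in\Lip(S)$ is even, $\|v_n'-v_n\|\to0$, and
\[
[S,v_n']=i\int g'(r)\big(\alpha_r(v_n)-v_n\big)\,dr\to0 .
\]
Take $w_n=h_nv_n'h_n$, where $h_n=\mu_n^2(\mu_n^2+S^2)^{-1}$ and $\mu_n$ is so large that $\|w_n-v_n'\|\le1/n$.
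\end{proof}

\begin{thm}\label{thm:first}
Let $(\A,E_B,S)$ be an unbounded Kasparov module with $\A$ countably generated, let $y\in KK(B,C)$ and let $\e>0$. There are a complete unbounded Kasparov module $(\B,F_C,T)$ representing $y$ and a $T$-connection operator $t$ such that:\\
1) $\A\subset\Lip(t)$;\\
2) $S\ox1$ and $t$ anticommute boundedly, and $\|[t,S\ox1]\|\le\e$.\\
Consequently $S\ox1+t$ represents the Kasparov product.
\end{thm}

\begin{proof}
We may assume $\e\le1$. Represent $y$ by an essential bounded module $(F,G)$ with $G$ a self-adjoint contraction, \cite[Lemma 2.8]{Kas}. Put $\hat E=E\oplus B$, $\hat S=S\oplus0$ and $\hat F=\hat E\ox_BF=(E\ox_BF)\oplus F$. Choose a $G$-connection $\tilde G$ in the sense of \cite{CS} which is an odd self-adjoint contraction. Then $\hat G=\tilde G\oplus G$ has compact commutators with $\kK(\hat E)\ox1$.

By taking convex combinations, \cite{AP}, we find an even block diagonal approximate unit $(u_j)$ of $\kK(\hat F)$ which is quasicentral for $\hat G$ and $\kK(\hat E)\ox1$. The contractions $G_j=(1-u_j)\hat G(1-u_j)$ satisfy $\|[G_j,k]\|\to0$ for $k\in\kK(\hat E)$.

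Let $w\in\kK(\hat E)$ be an even positive contraction. Let $Y$ be a homogeneous adjointable operator on $\hat E$, or let $Y=\hat S$ and assume that $\hat Sw$ is compact. In both cases $Yw$ and $wY$ belong to $\kK(\hat E)$, so $[wG_jw,Y]-G_j[w^2,Y]\to0$ in norm. Thus
\begin{equation}\label{eq:key}
\limsup_{j\to\infty}\|[wG_jw,Y]\|\le2\|[w,Y]\| .
\end{equation}

Take $(w_n)$ from Lemma \ref{lem:au}, quasicentral for $\A$. Take an even approximate unit $(b_n)$ of $B$ with $b_{n+1}b_n=b_n$, and put $\hat w_n=w_n\oplus b_n$. Let $\B_0\subset B$ be a countable total set of homogeneous elements, containing the $b_n$, such that each $b\in\B_0$ satisfies $b_nb=b=bb_n$ for large $n$. Let $Y_1,Y_2,\dots$ enumerate the operators $a\oplus0$, $0\oplus b$ and $\big(\begin{smallmatrix}0&|e\ra\\0&0\end{smallmatrix}\big)$, where $a$ runs through homogeneous generators of $\A$, $b$ through $\B_0$, and $e$ through a countable total set of homogeneous vectors in $E$. After passing to subsequences,
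\[
\sum_n\|[\hat w_n,Y_i]\|<\infty\ \text{ for all }i,\qquad \sum_n\|[\hat w_n,\hat S]\|\le\e/4 .
\]
We now choose $j(1)<j(2)<\cdots$ inductively, and write
\[
U_n=u_{j(n)},\qquad \hat s_n=\hat w_nG_{j(n)}\hat w_n=s_n\oplus s_n',\qquad q_n=b_n(1-U_n)^2b_n\in\End^*(F).
\]
Each of the following conditions holds once $j(n)$ is large enough:\\
a) $\|[\hat s_n,Y]\|\le2\|[\hat w_n,Y]\|+2^{-n-1}\e$ for $Y=\hat S$, and for $Y=Y_i$ or $0\oplus b_i$ with $i\le n$;\\
b) $\|\hat s_nU_k\|\le2^{-n}$ and $\|[\hat s_k,U_n]\|\le2^{-n}$ for $k<n$;\\
c) $\|[G,s_n']-2q_n\|\le2^{-n}$.\\
Here a) is \eqref{eq:key}, and b) holds because $(u_j)$ is a quasicentral approximate unit. For c) we use in addition that $[G,b_n]$ and $(1-G^2)b_n$ are compact.

By b) and Lemma \ref{lem:series}, $t\oplus T:=\sum\hat s_n$ is self-adjoint and regular. By a) and the same lemma, each $Y_i$ lies in $\Lip(t\oplus T)$, and 2) holds. So $t$ is a $T$-connection operator, 1) holds, and $\B_0\subset\Lip(T)$. Since $[s_n',b_k]=0$ for $n<k$, a) also gives $\|[T,b_k]\|\le2^{-k}$. Hence $(b_k)$ is an approximate unit of the required kind for the closed $*$-algebra $\B$ generated by $\B_0$.

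It remains to see that $T$ has locally compact resolvent and represents $y$. Put $Q_N=\sum_{n\le N}q_n\ge0$. By c),
\begin{equation}\label{eq:pos}
\la Gf,Tf\ra+\la Tf,Gf\ra\ge2\la f,Q_Nf\ra-\la f,f\ra
\end{equation}
on the core where the series converges, and so on $\Dom T$. The left side is at most $\la f,f\ra+\la Tf,Tf\ra$, whence $\|(1+Q_N)^{1/2}(T\pm i)^{-1}\|\le\sqrt2$. Modulo compact operators $Q_N=\sum_{n\le N}b_n^2$, so for $b\in\B_0$ the essential norm of $b(1+Q_N)^{-1/2}$ tends to zero. Therefore $b(T\pm i)^{-1}$ is compact.

Finally, apply \eqref{eq:pos} to $f=(T\pm i\mu)^{-1}z$ and add the two inequalities. This gives $[G,T(\mu^2+T^2)^{-1}]\ge-(\mu^2+T^2)^{-1}$. Putting $\mu^2=1+r^2$ and integrating over $r>0$, we get
\[
[G,T(1+T^2)^{-1/2}]\ge-(1+T^2)^{-1/2}.
\]
So $b[G,T(1+T^2)^{-1/2}]b^*$ is positive modulo compacts for all $b\in B$, and the two classes agree by \cite[Proposition 17.2.7]{Bl}. The last assertion is Theorem \ref{thm:prod}.
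\end{proof}

\begin{rmk}\label{rmk:free}
The whole sequence $(w_n)$ is fixed before the $j(n)$ are chosen. By \eqref{eq:key} we may therefore require, at stage $n$, that $s_n$ has arbitrarily small commutators with any finite set of operators on $E$ that commute with $w_n$.
\end{rmk}

\begin{rmk}
We use only ordinary quasicentrality, and none of the lifting results of \cite{MR}. Section 4.2 of the arXiv version of \cite{MR} asserts more: that an ideal $\mathcal J\subset\B$ has an approximate unit which asymptotically commutes with all adjointable operators on the standard $\B$-module. This does not hold in general. For $\mathcal J=\kK(\ell^2)$, $\B=\mathcal J^+$ and matrix units $e_{1i}$, every $u\in\mathcal J$ satisfies $\|[u,\mathrm{diag}(e_{1i})]\|\ge\|ue_{11}\|$, and the right side tends to $1$ along an approximate unit.
\end{rmk}

\section{Elementary modules and correspondences}

From now on $B$ is trivially graded. In this section $(\B,F_C,T)$ is a fixed complete module. We isolate a class of modules and operators for which the conditions of \cite{MR} are easy to check.

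\subsection{Differentiable operators}

An \emph{elementary module} is a countable direct sum
\begin{equation}\label{eq:elem}
E=\bigoplus_jH_j\ox p_jB^{n_j},\qquad\text{with}\qquad t=\bigoplus_j\gamma\ox p_jTp_j\quad\text{on }E\ox_BF,
\end{equation}
where the $H_j$ are graded separable Hilbert spaces and the $p_j\in M_{n_j}(\B^+)$ are projections. The operator $t$ is self-adjoint and regular, since each summand is. Let $\E_0$ be the algebraic span of the vectors $h\ox\xi$ with $h\in H_j$ and $\xi\in p_j\B^{n_j}$. Then $\nabla(h\ox\xi)=\gamma h\ox p_j[T,\xi]$, so $t$ is a $T$-connection operator.

Let $\E\subset\E_t$ be the closure of $\E_0$ in the graph norm $\|e\|+\|\nabla(e)\|$. Let $E\Omega$ be the closed span of the operators $|e\ra[T,b]$ with $e\in E$ and $b\in\B$. This is the space of $E$-valued one-forms. Completeness gives $b_n[T,b]\to[T,b]$ in norm, so $\nabla(\E)\subset E\Omega$. Note that a bounded, strictly convergent sequence in $\End^*(E)$ converges in norm on each element of $E\Omega$.

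\begin{defn}
An operator $Y\in\End^*(E)$ is \emph{differentiable} if $Y\in\Lip(t)$ and both $Y$ and $Y^*$ preserve $\E$. An odd self-adjoint regular operator $S$ on $E$ is \emph{differentiable} if:\\
1) $S\ox1$ and $t$ anticommute boundedly, and $[t,S]|e\ra\in E\Omega$ for all $e\in E$;\\
2) $(S+i\lambda)^{-1}$ is differentiable for all $\lambda\in\R\setminus\{0\}$.
\end{defn}

By \eqref{eq:leib}, a bounded differentiable $Y$ satisfies $[t,Y]|e\ra\in E\Omega$ for all $e$. Such operators form a $*$-algebra which is complete in the norm $\|Y\|+\|[t,Y]\|$, and so closed under inverses. In particular the two notions agree for bounded $S$. Every bounded operator of the form $\bigoplus_jy_j\ox1$ is differentiable and has zero commutator with $t$.

\begin{lemma}\label{lem:diff}
Let $S$ be an odd self-adjoint regular operator on $E$.\\
1) Suppose that bounded, odd, self-adjoint, differentiable operators $\sigma_k$ converge to $S$ on a core, that $\sup_k\|[t,\sigma_k]\|<\infty$, and that $[t,\sigma_k]|e\ra$ converges in norm for each $e\in E$. Then $S$ is differentiable, and $[t,S]$ is the strict limit of $[t,\sigma_k]$.\\
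2) If $S=S_1+\dots+S_r$ on the intersection of the domains, with each $S_i$ differentiable, then $S$ is differentiable and $[t,S]=\sum_i[t,S_i]$.
\end{lemma}

\begin{proof}
In 1), Lemma \ref{lem:series} gives the first condition of the definition, and shows that $R_k=(\sigma_k+i\lambda)^{-1}$ converges strictly to $(S+i\lambda)^{-1}$. For $e\in\E$ we have $R_ke\in\E$, and
\[
\nabla(R_ke)=\gamma(R_k)\nabla(e)+R_k^*[t,\sigma_k]|R_ke\ra
\]
converges in norm. So $(S+i\lambda)^{-1}e\in\E$. For 2), apply 1) to $\sigma_k=\sum_ik^2S_i(k^2+S_i^2)^{-1}$. The hypotheses follow from formula \eqref{eq:trunc}.
\end{proof}

\subsection{Comparison with correspondences}

We recall the terminology of \cite[Sections 3 and 4.1]{MR}. A frame $(x_i)$ of $E$ is \emph{column finite} if each column $(\la x_i,x_k\ra)_i$ lies in the standard module over $\B$. It defines a Grassmann connection, with operator $t'=\sum_i|\gamma x_i\ra T\la x_i|$, and a module $\E^\nabla$ which is complete in the graph norm. The module is a \emph{complete projective module} if $[t',u_n]\to0$ strictly for an approximate unit $(u_n)$ in the convex hull of the partial sums of $\sum_i|x_i\ra\la x_i|$. The algebra $\kK(\E^\nabla)$ is the closure in $\Lip(t')$ of the finite rank operators of the module, and $\End^*_\B(\E^\nabla)$ is its multiplier algebra.

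A \emph{correspondence} is an unbounded Kasparov module $(\A,E_B,S)$ on a complete projective module, with a connection $\nabla:\E^\nabla\to E\Omega$, such that:\\
1) $\A$ and $(S\pm i)^{-1}$ lie in $\End^*_\B(\E^\nabla)$, and $a(S\pm i)^{-1}\in\kK(\E^\nabla)$ for $a\in\A$;\\
2) $\nabla$ maps $(S\pm i)^{-1}\E^\nabla$ into $\Dom(S\ox1)$, and $[\nabla,S](S\pm i)^{-1}$ is completely bounded.

\begin{prop}\label{prop:corr}
Let $(\A,E_B,S)$ be an unbounded Kasparov module on an elementary module. Suppose that $A$ acts through representations on the $H_j$ and that $S$ is differentiable. Then $(\A,\E_\B,S,\nabla)$ is a correspondence for $(\B,F_C,T)$.
\end{prop}

\begin{proof}
We first choose a frame for $B$; if $B$ is unital, it is just $\{1\}$. Pass to a subsequence with $\sum_l\|[T,b_l]\|<\infty$, and put
\[
c_l=\prod_{i\le l}\cos(\pi b_i/2),\qquad\beta_l=c_{l-1}\sin(\pi b_l/2)\in\B .
\]
The column $(\beta_1,\dots,\beta_l,c_l)$ is a product of isometries whose commutators with $T$ have norms at most $\frac\pi2\|[T,b_i]\|$, $i\le l$. Moreover $c_lb\to0$ in $\B$ for $b\in\B$, because $\cos(\pi z/2)/(1-z)$ is entire. So $V=(\beta_l)_l$ is an isometry with $[T,V]$ bounded, and $Vb$ lies in the standard $\B$-module for each $b\in\B$.

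Let $(h_{j,m})_m$ be a homogeneous orthonormal basis of $H_j$, and let $e_k$ denote the standard basis vectors. The vectors $h_{j,m}\ox p_je_k\beta_l$ form a column finite frame of $E$, with
\[
t'=t+\bigoplus_j\gamma\ox p_jV^*[T,V]p_j .
\]
This is a bounded perturbation of $t$. So the graph norms are equivalent, and $\E^\nabla=\E$.

Let $u_n$ be the partial sum of the frame over $j,m\le n$, all $k$, and $l\le l(n)$. Its nonzero blocks are $p_j(1-c_{l(n)}^2)p_j$. Since $\|[c_l^2,p_j]\|\to0$ and $p_j[T,p_j]p_j=0$, we have $\sup_n\|[t,u_n]\|<\infty$ if $l(n)$ grows fast enough. For $e\in\E_0$ we have $u_ne\to e$ in graph norm, so \eqref{eq:leib} gives
\begin{equation}\label{eq:un}
\|[t,u_n]|e\ra\|\to0 .
\end{equation}
By boundedness this holds for all $e\in E$. Hence $[t',u_n]\to0$ strictly, and the module is complete.

Differentiable operators multiply $\kK(\E^\nabla)$ into itself, and this applies to $a\in\A$ and to $(S\pm i)^{-1}$. The operator $Y=a(S\pm i)^{-1}$ is compact on $E$, and $[t,Y]=-\gamma(Y)[t,S](S\pm i)^{-1}$. With \eqref{eq:un} this shows that $u_nY\to Y$ in $\Lip(t)$, so $Y\in\kK(\E^\nabla)$. Finally, for $e\in\E$,
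\[
\nabla\big((S\pm i)^{-1}e\big)=(S\mp i)^{-1}\big([t,S]|(S\pm i)^{-1}e\ra-\nabla(e)\big).
\]
Thus the domain condition holds, and $[\nabla,S](S\pm i)^{-1}e=[t,S](S\pm i)^{-1}|e\ra$ is a completely bounded function of $e$.
\end{proof}

\section{Lifting with the second factor prescribed}

Recall that a $C^*$-algebra satisfies the UCT exactly when it is $KK$-equivalent to a trivially graded commutative one, and that two such algebras with isomorphic $K$-theory are $KK$-equivalent, \cite{RS}, \cite[Section 23.10]{Bl}. We say that $x\in KK(A,B)$ \emph{factors through the UCT class} if $x=x'\ox_Dx''$ for some $D$ satisfying the UCT. This holds for every $x$ when $A$ or $B$ satisfies the UCT.

\subsection{Families of projections}

Let $H=\ell^2\oplus\ell^2$, with its standard basis, and let $p_\infty=1\oplus0$. Let $\hat H=H\oplus H$, with the second copy odd, and let $\Theta$ be the operator exchanging the two copies. Suppose that $M$ is a locally compact space, and that $m\mapsto P(m)\in p_\infty+\kK(H)\ox B$ is a norm continuous family of projections. Put $\hat P=P\oplus p_\infty$. Then
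\[
\big(C_0(M,\hat H\ox B),\ f\mapsto f\hat P,\ \Theta\big)
\]
is a Kasparov module. We denote its class by $[P]\in KK(C_0(M),C_0(M,B))$.

\begin{lemma}\label{lem:factor}
Suppose that $x\in KK(A,B)$ factors through the UCT class. Then there are a manifold $M$, classes $x_1\in KK(A,C_0(M))$ and $d\in KK(C_0(M),\C)$, and a family $P$ as above, such that
\[
x=x_1\ox_{C_0(M)}[P]\ox_{C_0(M,B)}(d\ox1_B).
\]
On each compact subset of $M$, the difference $P-p_\infty$ can be taken to be a continuous function with values in the Banach algebra $M_N(\B)$, for some $N$.
\end{lemma}

\begin{proof}
Let $x$ factor through $D$. Let $W$ be the wedge of the Moore spaces with homology $K_0(D)$ in degree $2$ and $K_1(D)$ in degree $3$. This countable finite dimensional complex is homotopy equivalent to a closed locally finite polyhedron in some $\R^{2k}$, and so to an open regular neighbourhood $M$ of that polyhedron. By Poincar\'e duality, $K_*(C_0(M))$ is the compactly supported $K$-homology of $W$, which is $K_*(D\oplus\C)$. Hence $C_0(M)$ is $KK$-equivalent to $D\oplus\C$, and $x=x_1\ox x_2$ with $x_2\in KK(C_0(M),B)$.

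Give $M$ a complete Riemannian metric. It is parallelisable and of even dimension, so its Clifford algebra is $C_0(M)$-linearly Morita equivalent to $C_0(M)$. Kasparov's duality theorem, \cite[Theorem 4.10]{Kas}, then states that the product with the Dirac class $d$ is an isomorphism
\[
RKK(M;\C,B)\to KK(C_0(M),B).
\]
The left side consists of the classes of $C_0(M)$-linear Kasparov $(C_0(M),C_0(M,B))$-modules. After stabilisation, such a module is given by a $*$-strongly continuous family of contractions $v(m)$ on $\ell^2\ox B$, for which $1-v^*v$ and $1-vv^*$ are norm continuous families of compact operators. The column $w=(v,(1-v^*v)^{1/2})$ is an isometry with $p_\infty w=v$. So $P=ww^*$ is a family as above, and $[P]$ is the class of the given module.

To obtain the last statement, use a locally finite partition of unity $(g_i)$ to find $P'=p_\infty+\sum_ig_i\beta_i$ with $\|P'-P\|\le1/4$, where the $\beta_i$ are self-adjoint finite matrices over $\B$. The segment from $P$ to $P'$ has a uniform spectral gap at $1/2$. We may therefore replace $P$ by the spectral projection of $P'$ for $(1/2,\infty)$, which has the stated property by holomorphic functional calculus.
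\end{proof}

\subsection{Lifting classes to correspondences}

\begin{thm}\label{thm:main}
Let $A,B,C$ be separable $C^*$-algebras with $B$ trivially graded, and let $(\B,F_C,T)$ be any complete unbounded Kasparov module, with class $y$. Let $x\in KK(A,B)$ factor through the UCT class, as it does if $A$ or $B$ satisfies the UCT. Let $\A\subset A$ be a countably generated dense graded $*$-subalgebra and let $\e>0$. Then $x$ is represented by a correspondence $(\A,\E_\B,S,\nabla)$ for $(\B,F_C,T)$ such that:\\
1) $E$ and $t=1\ox_\nabla T$ are of the form \eqref{eq:elem};\\
2) $A$ acts through representations on the $H_j$, so $[t,a]=0$ for all $a\in A$;\\
3) $S\ox1$ and $t$ anticommute boundedly, and $\|[t,S\ox1]\|\le\e$.\\
Consequently $(\A,E\ox_BF,S\ox1+1\ox_\nabla T)$ represents $x\ox_By$.
\end{thm}

\begin{proof}
Factor $x$ as in Lemma \ref{lem:factor}, and represent $x_1$ by $(\A,E_1,S_1)$. By Voiculescu's theorem, \cite[Section 3.4]{HR}, we can represent $d$ on a graded space $\ell^2(Z)$, with $Z$ countable, on which $f\in C_0(M)$ acts diagonally by the values $f(m_z)$ at points $m_z\in M$. Then
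\[
\HH:=E_1\ox_{C_0(M)}\ell^2(Z)=\bigoplus_{z\in Z}H_z .
\]
Both $A$ and $S_1$ respect this decomposition, and a bounded function $g$ on $M$ acts on $H_z$ as $g(m_z)$. On the $B$-module $X=\HH\ox\hat H\ox B$, let $\hat P$ act as $\bigoplus_z1\ox\hat P(m_z)$. We will take $E=\hat PX$, and obtain $S$ by compressing a sum of three operators, one for each factor of $x$.

\emph{Step 1: the operator for $d$.}
Apply the proof of Theorem \ref{thm:first} to $(\A,E_1,S_1)$ and this representative of $d$. Functions on $M$ act centrally on $E_1$ and commute with $S_1$. So we may replace $w_n$ by $g_nw_ng_n$, where $g_n\in C_c(M,[0,1])$ and $\|g_nw_ng_n-w_n\|\le2^{-n}$. Choose $f_n\in C_c(M,[0,1])$ equal to $1$ on $\supp g_n\cup\supp f_{n-1}$, in such a way that $f_n=1$ on any given compact set for large $n$. Put
\[
M_n=\supp f_n,\qquad L_n=1+\sup_{m\in M_n}\|[T,P(m)]\|<\infty .
\]
Whatever $j(n)$ is, $f_is_n=s_n=s_nf_i$ for $i\ge n$. On $M_n$, the family $\hat P$ is a uniform limit of finite sums of scalar functions times constant even operators on $\hat H\ox B$. By Remark \ref{rmk:free} we can therefore choose $j(n)$ so that
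\begin{equation}\label{eq:sn}
\|[s_n\ox1,\hat P]\|\le2^{-n}/L_n,\qquad\|[s_n,f_i]\|\le4^{-n}\quad(i<n).
\end{equation}
We obtain a representative $T_d$ of $d$, and a $T_d$-connection operator $t_0=\sum s_n$ on $\HH$. It satisfies $\A\subset\Lip(t_0)$ and $\sum_n\|[s_n,S_1]\|<\infty$.

\emph{Step 2: the operator for $[P]$.}
Let $k_n=\pi_n\ox b_n$, where the $\pi_n$ are finite rank diagonal projections on $H$ increasing to $1$, and $(b_n)$ comes from the completeness of $(\B,F_C,T)$. This is an approximate unit of $\kK(H)\ox B$. It commutes with $p_\infty$ and generates a commutative algebra $C_0(\Sigma)$. After passing to a subsequence, $\sum_n(1-k_n)$ converges locally uniformly on $\Sigma$, and
\[
\|[T,b_n]\|\le2^{-n},\qquad\sup_{m\in M_n}\|(1-k_n)(P(m)-p_\infty)\|\le2^{-n-1}/L_n .
\]
Let $k_n$ act on both copies of $H\ox B$, and put $r_n=f_n(1-k_n)\Theta$ on $C_0(M,\hat H\ox B)$. Then
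\begin{equation}\label{eq:rn}
\|[r_n,\hat P]\|\le2^{-n}/L_n .
\end{equation}
The sum $c=\sum_nf_n(1-k_n)$ is a continuous function on $M\times\Sigma$, and $f(1+c)^{-1}\in C_0(M\times\Sigma)$ for $f\in C_0(M)$. The algebra $C_0(M\times\Sigma)$ acts nondegenerately, by compact operators. Hence $\rho:=c\Theta=\sum r_n$ is self-adjoint and regular, with $C_0(M)$-locally compact resolvent, and its bounded transform is a locally compact perturbation of $\Theta$. By \eqref{eq:rn} and Lemma \ref{lem:series}, $\hat P\in\Lip(\rho)$. So $\hat P\rho\hat P$ represents $[P]$.

\emph{Step 3: the class.}
Put $E'=E_1\ox_{C_0(M)}C_0(M,\hat H\ox B)=E_1\ox\hat H\ox B$. Since $\rho$ commutes with $C_0(M)$, the same series defines a self-adjoint regular operator $\rho$ on $E'$. It is a connection operator with $\nabla=0$, and its graded commutators with $A$ and $S_1$ vanish. By Theorem \ref{thm:prod}, $S_1+\rho$ has $A$-locally compact resolvent on $E'$. By the same theorem, applied to $\hat P\rho\hat P$, its compression by $\hat P$ represents $x_1\ox[P]$. Thus $(\A,E',S_1+\rho)$, with $a$ acting as $a\hat P$, represents $x_1\ox[P]$.

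Now $E'\ox_{C_0(M,B)}(\ell^2(Z)\ox B)=X$. The operator $t_0\ox1$ is a $(T_d\ox1)$-connection operator, as one sees on the vectors $e\ox\eta$ with $e\in\E_{t_0}$ and $\eta\in\hat H\ox B$. By \eqref{eq:sn}, $\hat P\in\Lip(t_0\ox1)$ and
\[
\sum_{n,i}\|[s_n\ox1,r_i]\|\le\sum_n\sum_{i<n}\|[s_n,f_i]\|<\infty .
\]
Parts 2) and 3) of Lemma \ref{lem:series} show that $t_0\ox1$ anticommutes boundedly with $\rho$. It does so with $S_1$ too, and hence with $S_1+\rho$ by Lemma \ref{lem:anti}. By Theorem \ref{thm:prod}, $S_1+\rho+t_0$ represents $x$. Compressing by $\hat P$, we find that $x$ is represented on $E=\hat PX$ by
\[
S=S_1+\hat P\rho\hat P+\hat Pt_0\hat P=S_1+\sum_n\hat Pr_n\hat P+\sum_n\hat P(s_n\ox1)\hat P,
\]
defined on the intersection of the three domains.

\emph{Step 4: the connection.}
Each $P(m_z)$ differs from the diagonal projection $p_\infty$ by a finite matrix over $\B$. So $\hat P(m_z)(\hat H\ox B)$ is the direct sum of a module $pB^N$, with $p\in M_N(\B^+)$, and of even and odd copies of $B$. Therefore $E$ is elementary, and 1) and 2) hold. The operator $S_1$ acts on the spaces $H_z$ alone, so it is differentiable with $[t,S_1]=0$.

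The free module $X$ is elementary as well, with connection operator $\tau=\gamma\ox T$. Fix $n$, let $\chi$ be the characteristic function of $M_n$, and put $p=\chi\hat P$. Call an operator on $X$ \emph{algebraic} if it is a finite sum of tensor products of operators on $\HH\ox\hat H$ with elements of $\B^+$. Such operators are differentiable. By Lemma \ref{lem:factor}, $p$ is a limit of algebraic operators in $\Lip(\tau)$. So $p$ is differentiable on $X$, and $\|[\tau,p]\|\le L_n$.

On the summand $pX$ of $E$ we have $t=p\tau p$. The graph norms for $t$ and $\tau$ are thus equivalent there, and $\chi\E$ is the image under $p$ of the module $\E$ belonging to $X$. Let $Y$ be $r_n$ or $s_n\ox1$. It is algebraic and $Y=\chi Y\chi$, so $\hat PY\hat P=pYp$ is differentiable on $E$. As $p[\tau,p]p=0$,
\[
[t,pYp]=p[\tau,Y]p+p[\tau,p][Y,p]p-p[p,Y][\tau,p]p .
\]
We have $[\tau,s_n\ox1]=0$ and $\|[\tau,r_n]\|\le2^{-n}$. So \eqref{eq:sn} and \eqref{eq:rn} give
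\[
\|[t,\hat PY\hat P]\|\le2^{-n}+2L_n\|[Y,\hat P]\|\le3\cdot2^{-n}.
\]
By Lemma \ref{lem:diff}, both series are differentiable, and then so is $S$, with $\|[t,S]\|\le6$. Replacing $S$ by $\e S/6$ does not change its class, and gives 3). Proposition \ref{prop:corr} and Theorem \ref{thm:prod} finish the proof.
\end{proof}

Every class has a complete representative by Theorem \ref{thm:first}. So we can exchange the quantifiers in the theorem of \cite{MR}.

\begin{corl}
Let $B$ be trivially graded and satisfy the UCT. Every $y\in KK(B,C)$ has one representative $(\B,F_C,T)$ such that, for all separable $A$, every class in $KK(A,B)$ is represented by a correspondence for $(\B,F_C,T)$. If $B$ is unital, every essential representative of $y$ has this property.
\end{corl}

\section{An obstruction from property (T)}

We now show that Theorem \ref{thm:main} fails for general $x$. Property (T) will force every representative of a certain class to contain infinitely many copies of an identity bimodule. On the $n$-th copy, no connection can reduce the commutators with $A$ below a constant times $n$.

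\subsection{Central vectors}

Let $\Gamma$ be a torsion-free cocompact lattice in $Sp(2,1)$, with a symmetric generating set $g_1,\dots,g_k$ and word length $\ell$. It has property (T), it is not amenable, and its nontrivial conjugacy classes are infinite. Let $D=C^*_r(\Gamma)$, an exact algebra, with canonical trace $\mathrm{tr}$. Write $\delta\in\ell^2\Gamma$ for the basis vector at the identity, and $\lambda,\rho$ for the left and right regular representations. The algebra $D$ also acts on the right of $\ell^2\Gamma$, with $\delta\cdot b=b\delta$ and $\rho_g\psi=\psi\cdot\lambda_g^{-1}$.

We use the Akemann--Ostrand property of $\Gamma$, proved in \cite[Section 4]{Sk}: for finite sums with $b_g\in D$, the essential norm of $\sum b_g\rho_g$ on $\ell^2\Gamma$ is at most $\|\sum b_g\ox\rho_g\|_{\min}$. The next lemma is a concrete form of Skandalis' argument that $D$ is not $K$-nuclear.

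\begin{lemma}[cf. \cite{Sk}]\label{lem:central}
If the Kasparov module $(E,\varphi,G)$ represents $1\in KK(D,D)$, there is a unit vector $\zeta\in E\ox_D\ell^2\Gamma$ with $\varphi(b)\zeta=\zeta\cdot b$ for all $b\in D$.
\end{lemma}

\begin{proof}
Let $(E',\varphi',G')$ be a Kasparov $(D,C([0,1],D))$-module. After compression we may assume $\varphi'(1)=1$. Consider the representation $U_g=\varphi'(\lambda_g)\ox\rho_g$ on the $C[0,1]$-module $X=E'\ox_{C([0,1],D)}C([0,1],\ell^2\Gamma)$. By property (T), there are $z_r\in\C\Gamma$ converging in $C^*(\Gamma)$ to the Kazhdan projection. So $U(z_r)$ converges in norm to the projection $q$ onto the invariant vectors, while $\|\lambda(z_r)\|\to0$.

For $e\in E'$, the map $\psi(b)=\la e,\varphi'(b)e\ra$ is completely positive, and $\la e|U(z_r)|e\ra=\sum_gz_r(g)\psi(\lambda_g)\rho_g$ is a norm continuous function on $[0,1]$. At each point its essential norm is at most
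\[
\|e\|^2\,\Big\|\sum_gz_r(g)\lambda_g\ox\rho_g\Big\|_{\min}=\|e\|^2\|\lambda(z_r)\|\to0 .
\]
Hence $\la e|q|e\ra$ is compact, and so $(\kK(E')\ox1)q\subset\kK(X)$. It follows that $(1-G'^2)q$, $(G'-G'^*)q$ and $[G',U_g]q$ are compact, and therefore so is $[G',q]q$. Thus $(qX,qG'q)$ is a Kasparov $(\C,C[0,1])$-module, and its index is the same at both ends.

The index of the compression to the invariant vectors is therefore a homotopy invariant of Kasparov $(D,D)$-modules. For $(D,\mathrm{id},0)$ the invariant vectors are $\C\delta$, and the index is $1$. So $\varphi(1)E\ox_D\ell^2\Gamma$ contains an invariant unit vector, which is the required $\zeta$.
\end{proof}

\begin{lemma}\label{lem:kap}
The vector $\zeta$ is a limit of vectors $e\ox\delta$ with $\|e\|\le1$.
\end{lemma}

\begin{proof}
The state $b\mapsto\la\zeta,\zeta\cdot b\ra$ is tracial, and is normal on the factor $L\Gamma$. So it equals $\mathrm{tr}$. Choose $e_i\in E$ with $e_i\ox\delta\to\zeta$, and put $h_i=\la e_i,e_i\ra$. The functionals $\mathrm{tr}(h_i\,\cdot)$ converge in norm to $\mathrm{tr}$, that is, $\mathrm{tr}|h_i-1|\to0$. The vectors $e_i'=e_i\max(1,h_i)^{-1/2}$ have norm at most $1$, and
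\[
\|(e_i-e_i')\ox\delta\|^2=\mathrm{tr}\big((h_i^{1/2}-1)_+^2\big)\le\mathrm{tr}|h_i-1|\to0.\qedhere
\]
\end{proof}

A dense subalgebra need not contain the group elements. We therefore need a growth estimate which is stable under perturbation. Let $Q_R$ be the projection of $\ell^2\Gamma$ onto the functions supported in $\{\ell\le R\}$.

\begin{lemma}\label{lem:drift}
There are $\eta,\kappa>0$ with the following property. If $v_1,\dots,v_k$ are unitaries on $\ell^2\Gamma$ with $\|v_i-\lambda_{g_i}\|\le\eta$, then
\[
\min_{|w|=r}\|Q_{\kappa r}v_w\delta\|\to0\qquad(r\to\infty),
\]
where $v_w=v_{i_1}\cdots v_{i_r}$ for a word $w=(i_1,\dots,i_r)$.
\end{lemma}

\begin{proof}
By Kesten's criterion, $\|\frac1k\sum\lambda_{g_i}\ox\lambda_{g_i}\|=\|\frac1k\sum\lambda_{g_i}\|<1$. So there are $\eta>0$ and $\theta<1$ such that $\Psi(Y)=\frac1k\sum v_iYv_i^*$ has norm at most $\theta$ on the Hilbert--Schmidt operators. The rank of $Q_R$ is at most $(k+1)^R$, and so
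\[
\frac1{k^r}\sum_{|w|=r}\|Q_Rv_w\delta\|^2=\mathrm{Tr}\big(Q_R\Psi^r(|\delta\ra\la\delta|)\big)\le(k+1)^{R/2}\theta^r .
\]
Choose $\kappa$ with $(k+1)^{\kappa/2}\theta<1$.
\end{proof}

\subsection{A class with no correspondence}

Let $\N=\{1,2,\dots\}$, and put
\[
A=C(\N\cup\{\infty\},D),\qquad B=c_0(\N,D)^+ .
\]
The algebra $A$ acts on the $B$-module $c_0(\N,D)$ in two ways: by $(a(n))_n$, and by the constant sequence $a(\infty)$. Their difference is compact, so the pair defines a class $x\in KK(A,B)$. If $\iota_n:D\to A$ and $\mathrm{ev}_n:B\to D$ are the inclusion and the evaluation at $n$, then
\begin{equation}\label{eq:xn}
[\iota_n]\ox_Ax\ox_B[\mathrm{ev}_n]=1\in KK(D,D).
\end{equation}
Rescaling the word length operator of \cite{Co}, define
\[
F_0=\bigoplus_n\ell^2\Gamma\ox\C^2,\qquad T_0=\bigoplus_nn(1+\ell)\ox\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $B$ acts on the $n$-th summand through $\mathrm{ev}_n$. The operator $T_0$ has compact resolvent, and has bounded commutators with the countably generated algebra $\C1+c_c(\N,\C\Gamma)$. Its class is zero. So every class in $KK(B,\C)$ is represented by a spectral triple having $(F_0,T_0)$ as a direct summand.

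\begin{thm}\label{thm:counter}
Let $(\B,F,T)$ be a spectral triple over $B$ having $(F_0,T_0)$ as a direct summand. Let $(E,\varphi,G)$ be any Kasparov module representing $x$, and let $t$ be any $T$-connection operator on $E\ox_BF$. Then $\{a\in A:\varphi(a)\in\Lip(t)\}$ is not dense in $A$. In particular, no correspondence for $(\B,F,T)$ represents $x$.
\end{thm}

\begin{proof}
Suppose that this subalgebra is dense. It is stable under holomorphic functional calculus, so it contains unitaries $u_1,\dots,u_k$ within $\eta$ of the constant functions $\lambda_{g_i}$. Put $L=\max_i\|[t,\varphi(u_i)]\|$. For a word $w$ of length $r$ we have $\|[t,\varphi(u_w)]\|\le rL$.

Fix $n$, put $v_i=u_i(n)$, and identify $\ell^2\Gamma$ with the even part of the $n$-th summand of $F_0$. By \eqref{eq:xn} and Lemma \ref{lem:central}, there is a unit vector $\zeta\in E\ox_{\mathrm{ev}_n}\ell^2\Gamma$ with $\varphi(\iota_n(b))\zeta=\zeta\cdot b$ for $b\in D$. Since $\zeta=\varphi(\iota_n(1))\zeta$, it follows that $\varphi(u_w)\zeta=\zeta\cdot v_w$.

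By Lemma \ref{lem:kap} and the density of $\E_t$, there is $e\in\E_t$ with $\|e\|\le2$ and $\|e\ox\delta-\zeta\|\le1/8$. The vectors $\varphi(u_w)(e\ox\delta)$ and $e\ox v_w\delta=(e\ox\delta)\cdot v_w$ both lie within $1/8$ of the unit vector $\zeta\cdot v_w$. So $z_w:=\la e|\varphi(u_w)(e\ox\delta)\in F$ satisfies
\[
|\la z_w,v_w\delta\ra|\ge1/2,\qquad\|z_w\|\le4 .
\]
As $e\ox\delta\in\Dom t$, formula \eqref{eq:adj} shows that $z_w\in\Dom T$, and that
\[
\|Tz_w\|\le2\big(2rL+\|t(e\ox\delta)\|\big)+2\|\nabla(\gamma e)\|=4rL+C_n,
\]
with $C_n$ independent of $w$. On $(1-Q_{\kappa r})\ell^2\Gamma$ we have $|T|\ge n\kappa r$. Therefore
\[
\frac12\le4\|Q_{\kappa r}v_w\delta\|+\frac{4rL+C_n}{n\kappa r}.
\]
Minimise over $w$ and let $r\to\infty$. Lemma \ref{lem:drift} gives $L\ge n\kappa/8$. Since $n$ was arbitrary, this is a contradiction.

A correspondence provides a $T$-connection operator $1\ox_\nabla T$ having bounded commutators with a dense subalgebra of $A$, so the last statement follows.
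\end{proof}

The proof uses no relation between $t$ and the operator of the first factor. Weakening the anticommutator condition therefore does not remove the obstruction.

\appendix
\section{Boundedly anticommuting operators}

Throughout, $r,s,t$ are odd self-adjoint regular operators on a graded $C^*$-module $X$.

\begin{defn}
The operators $s$ and $t$ \emph{anticommute boundedly} if there is a self-adjoint $K\in\End^*(X)$ such that, for all $\lambda\in\R\setminus\{0\}$, we have $(s+i\lambda)^{-1}\in\Lip(t)$ and
\begin{equation}\label{eq:anti}
[t,(s+i\lambda)^{-1}]=(s-i\lambda)^{-1}K(s+i\lambda)^{-1}.
\end{equation}
We then write $[t,s]=K$.
\end{defn}

For bounded $s$ this just says that $s\in\Lip(t)$.

\begin{lemma}\label{lem:anti}
Suppose that $s$ and $t$ anticommute boundedly, with $[t,s]=K$. Then:\\
1) $t$ and $s$ anticommute boundedly, with $[s,t]=K$;\\
2) $s+t$ is self-adjoint and regular on $\Dom s\cap\Dom t$, where $\la sy,ty\ra+\la ty,sy\ra=\la y,Ky\ra$;\\
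3) if $r$ anticommutes boundedly with $s$ and with $t$, then it does so with $s+t$.
\end{lemma}

\begin{proof}
The operator $s_\mu=\mu^2s(\mu^2+s^2)^{-1}$ lies in $\Lip(t)$, and
\begin{equation}\label{eq:trunc}
[t,s_\mu]=\frac{\mu^2}2\sum_\pm(s\mp i\mu)^{-1}K(s\pm i\mu)^{-1}.
\end{equation}
This has norm at most $\|K\|$ and converges strictly to $K$ as $\mu\to\infty$. Let $R=(t+i\lambda)^{-1}$ and $y\in\Dom s$. Then $s_\mu Ry=-R^*s_\mu y+R^*[t,s_\mu]Ry$ converges. As $s$ is closed, $Ry\in\Dom s$, and 1) follows.

By \eqref{eq:anti}, $(s+i\lambda)^{-1}\Dom t$ is the natural domain of $st+ts$, and $st+ts=K$ there. So the pair is weakly anticommuting in the sense of \cite{LM}. By \cite[Theorem 2.6]{LM}, $s+t$ is self-adjoint and regular on $\Dom s\cap\Dom t$, its graph norm dominates those of $s$ and $t$, and the domain of $st+ts$ is a core. This gives 2). For 3), the resolvents of $r$ preserve both domains, and we add the two identities \eqref{eq:anti}.
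\end{proof}

Let $(s_n)$ be odd self-adjoint elements of $\End^*(X)$, with partial sums $\sigma_k$. We write $s=\sum s_n$ if $s$ is self-adjoint and regular and $\sigma_k\to s$ pointwise on a core. In that case
\[
\mathcal D=\{y\in X:\sigma_ky\text{ converges}\}
\]
is contained in $\Dom s^*=\Dom s$, so it is itself such a core.

\begin{lemma}\label{lem:series}
1) Suppose that even contractions $u_k$ converge strictly to $1$, and that
\[
c:=\sup_k\Big(\|[\sigma_k,u_k]\|+\sum_{n>k}\|s_nu_k\|\Big)<\infty .
\]
Then $\sum s_n$ exists in the above sense.\\
2) If $s=\sum s_n$ and $a\in\End^*(X)$ satisfies $\sum_n\|[s_n,a]\|<\infty$, then $a\mathcal D\subset\mathcal D$, $a\in\Lip(s)$ and $[s,a]=\sum_n[s_n,a]$.\\
3) If bounded odd self-adjoint operators $\sigma_k$ converge to $s$ on a core, then their resolvents converge strictly. If moreover $\sigma_k\in\Lip(t)$ and $[t,\sigma_k]\to K$ strictly, then $s$ and $t$ anticommute boundedly, with $[t,s]=K$.
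\end{lemma}

\begin{proof}
In 1), $u_kX\subset\mathcal D$, so $s_0=\lim\sigma_k$ is densely defined and symmetric on $\mathcal D$. For real $\lambda$ with $|\lambda|>2c$, put $R_k=(\sigma_k+i\lambda)^{-1}$. Then
\[
(s_0+i\lambda)u_kR_ky=u_ky+\Big([\sigma_k,u_k]+\sum_{n>k}s_nu_k\Big)R_ky .
\]
So each $y\in X$ has distance at most $\|y\|/2$ from the range of $s_0+i\lambda$, and this range is dense. The closure of $s_0$ is therefore self-adjoint and regular.

Statement 2) follows from $\sigma_ka=\gamma(a)\sigma_k+[\sigma_k,a]$ and the closedness of $s$. For 3), we have $R_k(s+i\lambda)y-y=R_k(s-\sigma_k)y\to0$ on the core. The $R_k$ are uniformly bounded, so they converge strictly to $(s+i\lambda)^{-1}$. The identity \eqref{eq:anti} holds for each $\sigma_k$, and passes to the limit because $t$ is closed.
\end{proof}

\end{document}
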